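\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{$H$-distributions --- a characterisation and the optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the $H$-distributions generated by weakly convergent
sequences in $L^p$ and $L^q$, for all $1<p<\infty$ and
$p'\le q\le\infty$, and determine their optimal order. It is zero in $x$
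and $d(1/\min\{p,q,2\}-1/2)$ in $\xi$, the endpoint being excluded exactly
when $q=p'\ne2$. The endpoint result rests on a weak type estimate for
homogeneous Fourier multipliers of critical H\"older smoothness.
\end{abstract}

\maketitle

\section{Introduction}

Approximate solutions of partial differential equations often converge
only weakly, and one then has to identify the limits of their products.
In $L^2$ this is done by the $H$-measures of Tartar \cite{Tar} and
G\'erard \cite{Ger}. Antoni\'c and Mitrovi\'c \cite{AM} carried the
construction over to other Lebesgue spaces.

Throughout the paper $d\ge2$, $1<p<\infty$, $p'\le q\le\infty$ and
$\kappa=\lfloor d/2\rfloor+1$. Functions are complex valued, and weak
convergence in $L^\infty$ means weak-$*$ convergence. We write
$\hat u(\xi)=\F u(\xi)=\int e^{-2\pi ix\cdot\xi}u(x)\,dx$, and
$\langle f,g\rangle=\int f\bar g$ for functions $f,g$. Distributions act
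linearly on test functions. A function $\psi$ on $S^{d-1}$ is identified
with its extension homogeneous of degree zero, and
$\A_\psi u=\F^{-1}(\psi\hat u)$. The existence theorem of \cite{AM} can
be stated as follows.

\begin{theorem}[\cite{AM}]\label{tAM}
Let $u_n\rightharpoonup0$ in $L^p(\R^d)$ and $v_n\rightharpoonup v$ in
$L^q(\R^d)$. After passing to a subsequence, there is
$\mu\in\mathcal D'(\R^d\times S^{d-1})$ such that
\begin{equation}\label{def}
\lim_n\int_{\R^d}\A_\psi(\ph_1u_n)\,\overline{\ph_2v_n}\,dx
=\langle\mu,\ph_1\bar\ph_2\otimes\psi\rangle
\end{equation}
for all $\ph_1,\ph_2\in C_c^\infty(\R^d)$ and $\psi\in C^\infty(S^{d-1})$.
\end{theorem}

Any such $\mu$ will be called an \emph{$H$-distribution of type $(p,q)$}.
Two questions arise: which distributions are of this form, and how large
can their order be?

\begin{remark}
The order is stated in \cite{AM} to be at most $\kappa$. The argument
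there bounds $\langle\mu,\ph\otimes\psi\rangle$ and then uses the Schwartz
kernel theorem, which does not preserve the order. Antoni\'c, Erceg and
Mi\v sur \cite{AEM} proved a kernel theorem which gives order zero in $x$
and finite order in $\xi$. The resulting bound is recorded as
$(d-1)(\kappa+2)$ in \cite{AMPe}, while $d(\kappa+2)$ is used in
\cite{Mis}. For $q>p'$, $H$-distributions were extended to Bochner spaces
in \cite{LM,MM}, with a number of $\xi$-derivatives depending only on the
dimension. For the related microlocal compactness forms see
\cite{Rin,AMPa}.
\end{remark}

The number $\kappa$ comes from the H\"ormander--Mikhlin estimate
\begin{equation}\label{HM}
\|\A_\psi\|_{L^p\to L^p}\le C\|\psi\|_{C^\kappa(S^{d-1})}.
\end{equation}
By the theorem of Calder\'on and Torchinsky \cite{CT}, any smoothness
greater than $d|1/p-1/2|$ can replace $\kappa$ in \eqref{HM}. No smaller
smoothness suffices, by the examples of Bulj and Kova\v c \cite{BK} (even
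$d$) and Stolyarov \cite{Sto} (all $d$). At the critical value, and for
general symbols, Seeger \cite{See} obtained estimates under Besov
conditions with summation index $1$, while Slav\'\i kov\'a \cite{Sla}
showed that Sobolev conditions do not give $L^p$ boundedness. To find the
exact order of $H$-distributions we need to settle the critical case for
\emph{homogeneous} symbols, with summation index up to $\infty$.

In Section 2 we state the answers to both questions, for every pair
$(p,q)$ (Theorems \ref{tchar} and \ref{torder}), and the required
multiplier estimates (Theorem \ref{tmult}). They are proved in Sections
3--5. Section 6 contains two applications. We write $A\lesssim B$ if
$A\le CB$, with $C$ depending only on $d$, the exponents and fixed
auxiliary functions.

\section{A characterisation of $H$-distributions}

To a pair $(p,q)$ we associate $t$, $r$ and $s$ by
\[
\frac1p+\frac1q+\frac1t=1,\qquad r=\min\{p,q,2\},\qquad
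s=d\Bigl(\frac1r-\frac12\Bigr).
\]
Thus $1<t\le\infty$ and $0\le s<d/2$. All cubes have sides parallel to the
axes, and $Q_0=[-\frac12,\frac12]^d$.

\begin{definition}
Let $\mathcal P$ be the set of pairs $(f,g)$ of bounded functions
supported in $Q_0$, with $\|f\|_p\le1$ and $\|g\|_q\le1$. For
$\psi\in C^\infty(S^{d-1})$ and $\Phi\in C_c^\infty(\R^d\times S^{d-1})$
put
\[
[\psi]_{p,q}=\sup_{(f,g)\in\mathcal P}|\langle\A_\psi f,g\rangle|,
\qquad
N_{p,q}(\Phi)=\bigl\|x\mapsto[\Phi(x,\cdot)]_{p,q}\bigr\|_{L^t(\R^d)}.
\]
\end{definition}

These are norms, since
\begin{equation}\label{triv}
\|\psi\|_\infty\le[\psi]_{p,q}\le\|\A_\psi\|_{L^p\to L^p}.
\end{equation}
For the first inequality take $f=g=e^{2\pi in\xi\cdot x}\one_{Q_0}$ and
let $n\to\infty$. By translation, dilation and density, for every cube $Q$
we have
\begin{equation}\label{scale}
|\langle\A_\psi(\one_Qu),\one_Qv\rangle|
\le[\psi]_{p,q}\,|Q|^{1/t}\|u\|_{L^p(Q)}\|v\|_{L^q(Q)}.
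\end{equation}

\begin{theorem}\label{tchar}
{\rm(a)} If $u_n\rightharpoonup0$ in $L^p(\R^d)$ and $(v_n)$ is bounded in
$L^q(\R^d)$, then \eqref{def} holds along a subsequence, with a
distribution $\mu$ satisfying
\begin{equation}\label{char}
|\langle\mu,\Phi\rangle|\le K\,N_{p,q}(\Phi),\qquad
\Phi\in C_c^\infty(\R^d\times S^{d-1}),
\end{equation}
for $K=\limsup_n\|u_n\|_p\|v_n\|_q$.

{\rm(b)} Conversely, if a distribution $\mu$ satisfies \eqref{char} for
some $K$, then \eqref{def} holds for some sequences $u_n\rightharpoonup0$
in $L^p(\R^d)$ and $v_n\rightharpoonup0$ in $L^q(\R^d)$ with
$\|u_n\|_p\|v_n\|_q\le K$.
\end{theorem}

So the $H$-distributions of type $(p,q)$ are exactly the functionals
bounded with respect to $N_{p,q}$. The dual norm of $\mu$ is the least
value of $\limsup_n\|u_n\|_p\|v_n\|_q$ over the sequences generating it.
The norm $[\,\cdot\,]_{p,q}$ is identified with familiar multiplier norms
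in Lemma \ref{lnorm}.

For $\sigma\ge0$, $C^\sigma$ has its usual meaning if $\sigma$ is an
integer, and denotes the H\"older space otherwise. A distribution is of
\emph{order at most $\sigma$} if it is continuous in the $C^\sigma$ norm
on test functions supported in any fixed compact set.

We shall also use Besov norms. Fix a real even
$\beta_0\in C_c^\infty(\{|x|<1\})$ equal to $1$ for $|x|\le1/2$. Put
$\beta_k=\beta_0(2^{-k}\cdot)-\beta_0(2^{1-k}\cdot)$ for $k\ge1$, and
$\Delta_km=\F(\beta_k\F^{-1}m)$. With
$\zeta\in C_c^\infty(\R^d\setminus\{0\})$ real and equal to $1$ for
$1/2\le|\xi|\le2$, let
\[
\|\psi\|_{B^s_{\infty,w}}
=\bigl\|\bigl(2^{ks}\|\Delta_k(\zeta\psi)\|_\infty\bigr)_{k\ge0}
\bigr\|_{\ell^w},\qquad s>0,\quad 1\le w\le\infty.
\]
Recall \cite{Tri} that $C^\sigma\hookrightarrow B^s_{\infty,1}$ for
$\sigma>s$, and that $C^s\hookrightarrow B^s_{\infty,\infty}$, with
equivalent norms if $s\notin\N$. Also, multiplication by a $C_c^\infty$
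function is bounded on $B^s_{\infty,w}(\R^d)$.

Call $\sigma\ge0$ \emph{admissible} for $(p,q)$ if
\[
\sigma>s\quad\text{when }q=p'\ne2,\qquad\qquad
\sigma\ge s\quad\text{in all other cases.}
\]

\begin{theorem}\label{torder}
{\rm(a)} If $\sigma$ is admissible, then the $H$-distribution of type
$(p,q)$ generated by $(u_n)$ and $(v_n)$ satisfies
\begin{equation}\label{order}
|\langle\mu,\Phi\rangle|\lesssim
\Bigl(\limsup_n\|u_n\|_p\|v_n\|_q\Bigr)
\|\Phi\|_{L^t(\R^d;\,C^\sigma(S^{d-1}))}.
\end{equation}
In particular, it is of order at most $\sigma$, and of order zero in $x$.

{\rm(b)} There is an $H$-distribution of type $(p,q)$, of the form
$\one_{Q_0}\otimes\Lambda$ with $\Lambda\in\mathcal D'(S^{d-1})$, which is
of order at most $\sigma$ only for admissible $\sigma$.

{\rm(c)} Let $r<2$. In \eqref{order} one can replace $C^\sigma$ by
$B^s_{\infty,\infty}$ if $q>p'$. If $q=p'$, one can replace it by
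$B^s_{\infty,w}$ if and only if $w\le r$.
\end{theorem}

The link between the two theorems is the following result. On the weak
Lebesgue space we use the norm
$\|F\|_{L^{r,\infty}}=\sup_{0<|E|<\infty}|E|^{-1/r'}\int_E|F|$.

\begin{theorem}\label{tmult}
Let $1<r<2$ and $s=d(1/r-1/2)$. Then
\begin{align}
\|\A_\psi\|_{L^r\to L^{r,\infty}}&\lesssim\|\psi\|_{B^s_{\infty,\infty}},
\label{weak}\\
\|\A_\psi\|_{L^r\to L^r}&\lesssim\|\psi\|_{B^s_{\infty,r}}.\label{strong}
\end{align}
Even for smooth $\psi$, the norm on the right cannot be replaced in
\eqref{weak} by that of $C^\sigma$ with $\sigma<s$, nor in \eqref{strong}
by that of $C^s$ or of $B^s_{\infty,w}$ with $w>r$.
\end{theorem}

\section{Proof of Theorem \ref{tchar}}

We begin with a locality property of $\A_\psi$. Part (b) is a known
variant of Tartar's First commutation lemma (cf.~\cite{Tar,AM,AEM}).

\begin{lemma}\label{lloc}
Let $u_n\rightharpoonup0$ in $L^p(\R^d)$ and $\psi\in C^\infty(S^{d-1})$.

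{\rm(a)} Suppose that $|u_n|^p$ converges vaguely to a measure $\lambda$.
If $Q$ is a cube with $\lambda(\partial Q)=0$ and
$E\subseteq\R^d\setminus Q$ is measurable, then $\A_\psi(\one_Eu_n)\to0$
in $L^p(Q)$.

{\rm(b)} For $\ph\in C_c(\R^d)$ we have
$\A_\psi(\ph u_n)-\ph\A_\psi u_n\to0$ in $L^p_{loc}(\R^d)$.
\end{lemma}

\begin{proof}
(a) Let $V$ be the closed $\eps$-neighbourhood of $\partial Q$. By
\eqref{HM},
\[
\limsup_n\|\A_\psi(\one_{E\cap V}u_n)\|_p\le C\lambda(V)^{1/p},
\]
which tends to zero with $\eps$. Away from the origin the kernel of
$\A_\psi$ is a function bounded by $C|x|^{-d}$ \cite[III.3.5]{Ste}. Hence
$\A_\psi(\one_{E\setminus V}u_n)$ is uniformly bounded on $Q$ and, by weak
convergence, tends to zero at each point of $Q$. Dominated convergence
gives the claim.

(b) Arguing by subsequences, we may assume that $\lambda$ exists. Call a
grid of congruent cubes \emph{good} if all their boundaries are
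$\lambda$-null. Only countably many hyperplanes $\{x_i=c\}$ carry mass, so
there are good grids of every mesh. By (a), the conclusion of (b) holds
when $\ph$ is the characteristic function of a cube of a good grid. Now
approximate $\ph$ uniformly by step functions on good grids and use
\eqref{HM}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{tchar}.}
On the algebraic tensor product
$\mathcal T=C_c^\infty(\R^d)\otimes C^\infty(S^{d-1})$ define linear
functionals by
\[
\mu_n(\ph\otimes\psi)=\int\ph\,(\A_\psi u_n)\,\bar v_n\,dx.
\]
H\"older's inequality and \eqref{HM} give
\begin{equation}\label{equi}
|\mu_n(\ph\otimes\psi)|\lesssim
\|\ph\|_t\|\psi\|_{C^\kappa}\|u_n\|_p\|v_n\|_q.
\end{equation}
By Lemma \ref{lloc}(b), \eqref{def} is equivalent to $\mu_n\to\mu$
pointwise on $\mathcal T$. Fix a sequence $(\ph_i)$ dense in
$C_c^\infty(\R^d)$ for the norm of $L^1\cap L^\infty$, and a sequence
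$(\psi_l)$ dense in $C^\infty(S^{d-1})$ for the norm of $C^\kappa$.

\smallskip
(a) By \eqref{equi} and the diagonal procedure, we can pass to a
subsequence along which $\mu_n$ converges on $\mathcal T$ to some $\mu$,
and $|u_n|^p$ converges vaguely. Let $\Phi\in\mathcal T$. Take a good grid
of mesh $\eps$, with cubes $Q$ centred at $x_Q$, and put
$\Phi_Q=\Phi(x_Q,\cdot)$. Estimate \eqref{equi} holds for all
$\ph\in L^t$, so uniformly in $n$
\[
\mu_n(\Phi)=\sum_Q\langle\A_{\Phi_Q}u_n,\one_Qv_n\rangle+O(\eps).
\]
The sum is finite. By Lemma \ref{lloc}(a), replacing $u_n$ by $\one_Qu_n$
in each term causes an error tending to zero as $n\to\infty$. Thus
\eqref{scale} and H\"older's inequality for sums yield
\[
|\mu(\Phi)|\le K\Bigl\|\sum_Q[\Phi_Q]_{p,q}\one_Q\Bigr\|_t+O(\eps).
\]
Letting $\eps\to0$ we obtain \eqref{char} on $\mathcal T$. The space
$\mathcal T$ is dense in $C_c^\infty(\R^d\times S^{d-1})$, on which
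$N_{p,q}$ is a continuous norm. Hence $\mu$ extends to a distribution with
the same bound.

\smallskip
(b) We may assume $K=1$. As in the characterisation of gradient Young
measures \cite{KP}, we combine the Hahn--Banach theorem with a direct
construction.

Put $\Lambda_{f,g}(\psi)=\langle\A_\psi f,g\rangle$, and let $\mathcal C$
be the convex hull of $\{\Lambda_{f,g}:(f,g)\in\mathcal P\}$. Let
$\mathcal E$ consist of the functionals
\begin{equation}\label{elem}
\nu(\Phi)=\sum_Qa_Q\int_Q\Lambda_Q\bigl(\Phi(x,\cdot)\bigr)\,dx,
\end{equation}
where $Q$ runs over finitely many dyadic cubes of equal size,
$\Lambda_Q\in\mathcal C$, $a_Q>0$ and $\sum_Qa_Q^{t'}|Q|\le1$. The set
$\mathcal E$ is balanced, and passing to a common refinement shows that it
is convex. The map $x\mapsto\Phi(x,\cdot)$ is uniformly continuous for
$[\,\cdot\,]_{p,q}$, so the converse of H\"older's inequality gives
$\sup_{\nu\in\mathcal E}|\nu(\Phi)|=N_{p,q}(\Phi)$. By the bipolar
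theorem, $\mu$ can be approximated by elements of $\mathcal E$ on any
finite set of test functions.

Next fix $\nu$ as in \eqref{elem}. For large $m$, divide each $Q$ into
dyadic cubes $I$ of side $2^{-m}$, with centres $x_I$. For each
$I\subseteq Q$ choose a uniformly distributed sign $\epsilon_I$. Choose
also a random pair $(f_I,g_I)$ among the finitely many pairs in a fixed
convex representation of $\Lambda_Q$, with the weights as probabilities.
All choices are independent. Set
\begin{gather*}
u_I=a_Q^{t'/p}f_I(2^m(\cdot-x_I)),\qquad
v_I=a_Q^{t'/q}g_I(2^m(\cdot-x_I)),\\
u=\sum_I\epsilon_Iu_I,\qquad v=\sum_I\epsilon_Iv_I.
\end{gather*}
For every outcome $\|u\|_p\le1$ and $\|v\|_q\le1$, and $u,v$ are bounded
independently of $m$. For test functions $\ph,\psi$ write
$b_{II'}=\langle\ph\A_\psi u_I,v_{I'}\rangle$, so that
\begin{equation}\label{split}
\int\ph(\A_\psi u)\bar v\,dx
=\sum_Ib_{II}+\sum_{I\ne I'}\epsilon_I\epsilon_{I'}b_{II'}.
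\end{equation}
Since $t'/p+t'/q=1$, we have
$b_{II}=a_Q|I|\bigl(\ph(x_I)\Lambda_{f_I,g_I}(\psi)+O(2^{-m})\bigr)$. Hence
the mean of the first sum tends to $\nu(\ph\otimes\psi)$, and its variance
is $O(2^{-md})$. By the Cauchy--Schwarz inequality and Plancherel's
theorem, the second moment of the second sum is at most
\[
2\,\E\sum_{I,I'}|b_{II'}|^2
\le C2^{-md}\,\E\sum_I\|\A_\psi u_I\|_2^2=O(2^{-md}).
\]
The second moments of $\int u\ph$ and $\int v\ph$ are also $O(2^{-md})$.
So, as $m\to\infty$, these two integrals tend to zero and \eqref{split}
tends to $\nu(\ph\otimes\psi)$, in probability.

Combining the two approximations, for every $n$ we find $u_n,v_n$ with
$\|u_n\|_p\le1$, $\|v_n\|_q\le1$ and
\[
\bigl|\mu_n(\ph_i\otimes\psi_l)-\langle\mu,\ph_i\otimes\psi_l\rangle\bigr|
+\Bigl|\int u_n\ph_i\Bigr|+\Bigl|\int v_n\ph_i\Bigr|<\frac1n,
\qquad i,l\le n.
\]
Both sequences converge weakly to zero. By \eqref{equi}, \eqref{char},
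\eqref{triv} and \eqref{HM}, $\mu_n\to\mu$ on all of $\mathcal T$.
\hfill$\Box$

\section{Proof of Theorem \ref{tmult}}

We split $\A_\psi$ into pieces whose symbols vary at angular scale
$2^{-k}$. At the critical smoothness the norms of these pieces do not
decay, so we need orthogonality between different $k$. Such orthogonality
arguments are familiar from endpoint estimates for rough operators
\cite{Chr}. Here the gain comes from homogeneity. The kernels vary slowly
along rays, and therefore cannot concentrate on a sparse set.

\subsection*{The decomposition}
Take a nonzero even $\theta_0\ge0$ in $C_c^\infty(\{|x|<1/100\})$, and
define $\theta$ by $\hat\theta=|\xi|^{4d}\hat\theta_0$. Then $\theta$ is
supported in the same ball, and $\hat\theta>0$ for $0<|\xi|\le2$. Take
$\phi\in C_c^\infty(\{1/2<|\xi|<2\})$ with
$\sum_{j\in\Z}\phi(2^{-j}\xi)=1$ for $\xi\ne0$, and put
$m=\phi\hat\theta^{-2}\psi$.

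Let $D=\xi\cdot\nabla_\xi$, so that $D\hat F=-\F(d\,F+x\cdot\nabla F)$.
Homogeneity of $\psi$ gives $Dm=D(\phi\hat\theta^{-2})\,\psi$. Moreover,
\[
D\Delta_km=\Delta_kDm-\F\bigl((x\cdot\nabla\beta_k)\F^{-1}m\bigr),
\]
and the last term is bounded by $C\sum_{|l-k|\le1}\|\Delta_lm\|_\infty$.
Therefore the numbers
$\lambda_k=2^{ks}(\|\Delta_km\|_\infty+\|D\Delta_km\|_\infty)$ satisfy
\begin{equation}\label{lam}
\|(\lambda_k)\|_{\ell^w}\lesssim\|\psi\|_{B^s_{\infty,w}},
\qquad 1\le w\le\infty.
\end{equation}
Define $e_k\in C_c^\infty(\R^d)$ by
$\hat e_k=2^{ks}\lambda_k^{-1}\hat\theta\,\Delta_km$, with $e_k=0$ if
$\lambda_k=0$. Then
\begin{gather}
\operatorname{supp}e_0\subseteq\{|x|\le2\},\qquad
\operatorname{supp}e_k\subseteq\{2^{k-3}\le|x|\le2^{k+1}\}\quad(k\ge1),
\label{supp}\\
|\hat e_k(\xi)|+|D\hat e_k(\xi)|\lesssim
\rho(\xi):=\min\{|\xi|,|\xi|^{-1}\}^{3d}.\label{size}
\end{gather}
Writing $F^{(j)}=2^{jd}F(2^j\cdot)$, we have on $L^2$
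\begin{equation}\label{dec}
\A_\psi=\sum_{k\ge0}\lambda_k2^{-ks}U_k,\qquad
U_kh=\sum_{j\in\Z}\theta^{(j)}*e_k^{(j)}*h.
\end{equation}
By \eqref{size}, the operators $U_k$, and their partial sums over
arbitrary sets of indices $j$, are uniformly bounded on $L^2$.

In the next two lemmas $h\in L^2(\R^d)$ and $\|h\|_\infty\le1$. We put
\[
H_{j,k}=e_k^{(j)}*h,\qquad c_k(x)=2^{-kd/2}\sup_{j\in\Z}|H_{j,k}(x)|.
\]
Since $\|e_k\|_1\lesssim2^{kd/2}$ by \eqref{supp} and \eqref{size}, we have
$c_k\lesssim1$. The first lemma is the main step. Its proof is arranged as
a large values argument of Hal\'asz--Montgomery type \cite{Mon}.

\begin{lemma}\label{llarge}
For every $b>2$ we have
$\sum_{k\ge0}2^{kd}\int c_k^b\,dx\lesssim\|h\|_2^2$.
\end{lemma}

\begin{proof}
Consider pairs $\omega=(k,I)$, where $k\ge0$ and $I$ is a dyadic cube, of
side $2^{-j}$ say. Let $x_\omega\in\bar I$ maximise $|H_{j,k}|$ over
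$\bar I$, and put
\[
R_\omega=2^{k-j},\qquad c_\omega=2^{-kd/2}|H_{j,k}(x_\omega)|,\qquad
g_\omega(y)=2^{jd/2}\,\overline{e_k(2^j(x_\omega-y))}.
\]
Then $|\langle h,g_\omega\rangle|=R_\omega^{d/2}c_\omega$, and $g_\omega$
is supported within distance $2R_\omega$ of $x_\omega$. The sum in the
lemma is at most $\sum_\omega R_\omega^dc_\omega^b$, and
$c_\omega\lesssim1$. By summation over dyadic $\delta$, it suffices to
prove
\begin{equation}\label{level}
\sum_{\omega:\,c_\omega>\delta}R_\omega^d
\lesssim\delta^{-2}\log(1/\delta)\,\|h\|_2^2,\qquad0<\delta\le\tfrac12.
\end{equation}

\emph{Step 1: a single $k$.} On a unit cube we have the Sobolev inequality
\begin{equation}\label{sob}
\max_{\bar I}|G|^2\lesssim\sum_{|\alpha|\le d}\int_I|\partial^\alpha G|^2.
\end{equation}
Rescaling it and using Plancherel's theorem, for fixed $k$ and any
$F\in L^2$ we get
\begin{equation}\label{bessel}
\sum_I|\langle F,g_{(k,I)}\rangle|^2
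\lesssim\sum_j\int(1+2^{-j}|\xi|)^{2d}\rho(2^{-j}\xi)^2|\hat F|^2\,d\xi
\lesssim\|F\|_2^2.
\end{equation}
Fix also $j$, and let $B$ be a ball of radius $R\ge2^{k-j}$. Taking
$F=h\one_{3B}$ gives
\begin{equation}\label{count}
\#\{\omega=(k,I):\ |I|=2^{-jd},\ c_\omega>\delta,\ x_\omega\in B\}
\lesssim\delta^{-2}(R/2^{k-j})^d.
\end{equation}

\emph{Step 2: reduction to an off-diagonal bound.} Let
$L=\lceil4\log_2(1/\delta)\rceil$. By \eqref{bessel} with $F=h$, the terms
with $k<L$ contribute $O(L\delta^{-2}\|h\|_2^2)$ to \eqref{level}. Let
$\Omega$ be a finite set of pairs with $c_\omega>\delta$, whose indices
$k\ge L$ lie in one residue class modulo $L$. It remains to show that
$\Sigma:=\sum_{\omega\in\Omega}R_\omega^d\lesssim\delta^{-2}\|h\|_2^2$.

We claim that for each $\omega=(k,I)\in\Omega$
\begin{equation}\label{off}
\sum_{\substack{\omega'=(k',I')\in\Omega\\ k'\ne k,\ R_{\omega'}\le R_\omega}}
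(R_\omega R_{\omega'})^{d/2}|\langle g_\omega,g_{\omega'}\rangle|
\lesssim R_\omega^d.
\end{equation}
Granting this, choose unimodular $z_\omega$ so that
$g=\sum_\Omega z_\omega R_\omega^{d/2}g_\omega$ satisfies
$\langle h,g\rangle=\sum_\Omega R_\omega^dc_\omega$. In the expansion of
$\|g\|_2^2$, the terms with $k=k'$ sum to $O(\Sigma)$ by the dual form of
\eqref{bessel}, and the others do so by \eqref{off}. Thus
$\delta\Sigma\le\langle h,g\rangle\lesssim\|h\|_2\Sigma^{1/2}$, as
required.

\emph{Step 3: proof of \eqref{off}.} Write $R=R_\omega=2^{k-j}$. Fix $k'$
and $j'$ with $R'=2^{k'-j'}\le R$. Let $\Omega'$ be the set of
$\omega'\in\Omega$ with these parameters and
$|x_{\omega'}-x_\omega|\le4R$; for the other $\omega'$ with these
parameters the scalar product vanishes. By \eqref{count} and the
Cauchy--Schwarz inequality, $\Omega'$ contributes to \eqref{off} at most
\begin{equation}\label{contr}
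CR^d\delta^{-1}S^{1/2},\qquad\text{where}\quad
S=\sum_{\omega'\in\Omega'}|\langle g_\omega,g_{\omega'}\rangle|^2.
\end{equation}
We shall show that
\begin{equation}\label{S}
S\lesssim4^{-|j-j'|}\ \text{ always},\qquad
S\lesssim\delta^{-2}2^{-k'}4^{-|j-j'|}\ \text{ if }R'\le R/32.
\end{equation}

After a translation and a dilation we may assume $x_\omega=0$ and $j'=0$.
Then $R'=2^{k'}$, and the cubes $I'$ are non-overlapping unit cubes. Call
their union $W$. We have
$\langle g_\omega,g_{\omega'}\rangle=G(x_{\omega'})$, where
\[
G=e_{k'}*g_\omega,\qquad
\hat G(\xi)=2^{-jd/2}\,\hat e_{k'}(\xi)\,\overline{\hat e_k(2^{-j}\xi)}.
\]
By \eqref{sob}, $S\lesssim\sum_{|\alpha|\le d}\int_W|\partial^\alpha G|^2$.
Let $F=\partial^\alpha G$ with $|\alpha|\le d$. The operator $D$ obeys the
Leibniz rule and commutes with dilations, so \eqref{size} gives
\begin{equation}\label{F}
\|F\|_2+\|x\cdot\nabla F\|_2
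\lesssim2^{-jd/2}\bigl\|(1+|\xi|)^d\rho(\xi)\rho(2^{-j}\xi)\bigr\|_2
\lesssim2^{-|j|}.
\end{equation}
In the last step we used
$\rho(2^{-j}\xi)\le2^{-|j|d}\max\{|\xi|,|\xi|^{-1}\}^d$ and $d\ge2$. This
proves the first bound in \eqref{S}.

If $R'\le R/32$, then $F$ is supported in $\{R/16\le|x|\le4R\}$, by
\eqref{supp}. So for each $y\in S^{d-1}$
\begin{align*}
\sup_{\tau>0}|F(\tau y)|^2
&\le2\int_0^\infty|F(\tau y)|\,|\partial_\tau F(\tau y)|\,d\tau\\
&\lesssim R^{-d}\int_0^\infty
\bigl(|F|^2+|x\cdot\nabla F|^2\bigr)(\tau y)\,\tau^{d-1}d\tau.
\end{align*}
The $\sqrt d$-neighbourhood of the segment $\{\tau y:0\le\tau\le4R\}$ is
covered by $O(R/R')$ balls of radius $R'$. By \eqref{count}, each of them
contains $x_{\omega'}$ for only $O(\delta^{-2})$ pairs
$\omega'\in\Omega'$. Hence the segment meets $W$ in a set of length
$O(\delta^{-2}R/R')$. Integration in polar coordinates gives
\[
\int_W|F|^2\lesssim R^{d-1}\cdot\frac{\delta^{-2}R}{R'}\cdot R^{-d}
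\bigl(\|F\|_2^2+\|x\cdot\nabla F\|_2^2\bigr).
\]
Together with \eqref{F}, this is the second bound in \eqref{S}.

Finally we sum \eqref{contr} over $k'$ and $j'$. The terms with
$R'\le R/32$ give at most
\[
CR^d\delta^{-2}\sum_{k'\ge L}2^{-k'/2}\sum_{j'}2^{-|j-j'|}\lesssim R^d.
\]
For each $k'$ there remain five values of $j'$, and they satisfy
$|j-j'|\ge|k-k'|-4$. Since $|k-k'|\ge L$, these terms give
$O(R^d\delta^{-1}2^{-L})=O(R^d)$.
\end{proof}

Let $M$ be the Hardy--Littlewood maximal operator over cubes, and let
\[
M^\#F(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|F-F_Q|,
\]
where $F_Q$ is the mean of $F$ over $Q$. We have $M^\#F\le2MF$. The
Fefferman--Stein inequality \cite{FS} states that
$\|F\|_a\lesssim\|M^\#F\|_a$ for $F\in L^2$ and $2\le a<\infty$.

\begin{lemma}\label{lsharp}
For $0<\gamma<1$ we have
$M^\#(U_kh)\lesssim1+2^{kd/2}(Mc_k)^\gamma$.
\end{lemma}

\begin{proof}
Let $Q\ni x$ be a cube with side between $2^{-i-1}$ and $2^{-i}$, and put
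$y=Mc_k(x)\lesssim1$. Recall that $|H_{j,k}|\le2^{kd/2}c_k$. We split
$U_kh=\sum_j\theta^{(j)}*H_{j,k}$ into three ranges.

If $j\le i$, then $|\nabla(\theta^{(j)}*H_{j,k})|\lesssim2^j2^{kd/2}y$ on
$Q$. The oscillations of these terms on $Q$ sum to $O(2^{kd/2}y)$.

If $i<j\le i+k$, the mean of $|\theta^{(j)}*H_{j,k}|$ over $Q$ is bounded
by a constant times the mean of $|H_{j,k}|$ over $3Q$. The latter is
$O(2^{kd/2}y)$. It is also $O(2^{(k-j+i)d/2})$, by the $L^2$ bound, because
on $3Q$ the function $H_{j,k}$ depends only on the values of $h$ in a ball
of radius $C2^{k-j}$. Hence it is
$O(2^{kd/2}y^\gamma2^{-(1-\gamma)(j-i)d/2})$, which can be summed over $j$.

On $Q$, the sum over $j>i+k$ depends only on $h\one_{CQ}$. By the $L^2$
bound, its absolute value has mean $O(1)$ over $Q$.
\end{proof}

\noindent{\bf Proof of \eqref{weak}.}
By \eqref{lam} we may assume $\lambda_k\le1$ for all $k$. Put $a=r'$, so
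that $s=d/2-d/a$. Choose $2<b<a$ and $2/b<\gamma<1$. Let $h$ be as above,
$F=\A_\psi h$ and $y_k=(Mc_k)^\gamma$. By \eqref{dec} and Lemma
\ref{lsharp},
\[
M^\#F\lesssim1+\sum_k2^{kd/a}y_k.
\]
Define $Y\ge0$ by $Y^a=\sum_k2^{kd}y_k^b$. Since $\gamma b>2$, the maximal
theorem and Lemma \ref{llarge} give $\int Y^a\lesssim\|h\|_2^2$. We have
$y_k\lesssim\min\{1,(2^{-kd}Y^a)^{1/b}\}$ and $b<a$. Splitting the sum at
$2^{kd}=Y^a$, we obtain $\sum_k2^{kd/a}y_k\lesssim Y$.

Thus $M^\#F\le C(1+Y)$. Considering separately the points where $Y\le1$
and where $Y>1$, we get $(M^\#F)^a\lesssim(M^\#F)^2+Y^a$. Consequently
\[
\|\A_\psi h\|_a^a\lesssim\|h\|_2^2.
\]
Apply this to $\bar\psi$, with $|h|\le\one_E$. By duality,
$\int_E|\A_\psi f|\lesssim|E|^{1/r'}\|f\|_r$ for $f\in L^r\cap L^2$, which
is \eqref{weak}.
\hfill$\Box$

\medskip
\noindent{\bf Proof of \eqref{strong}.}
Now let $2<a<\infty$ be arbitrary, and take $2/a<\gamma<1$. In the same
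way, Lemma \ref{lsharp} gives
$\|U_kh\|_a^a\lesssim\|h\|_2^2+2^{kda/2}\int(Mc_k)^{\gamma a}$. By Lemma
\ref{llarge},
\[
\sum_k2^{kd}\|2^{-kd/2}U_kh\|_a^a\lesssim|E|\qquad\text{if }|h|\le\one_E.
\]
Give the $k$-th copy of $\R^d$ in $\R^d\times\N_0$ the measure $2^{kd}dx$.
We have shown that the linear operator $h\mapsto(2^{-kd/2}U_kh)_k$ is of
restricted type $(a,a)$ for every $2<a<\infty$. By the Marcinkiewicz
theorem for restricted types \cite[Theorem 1.4.19]{Gra}, it is of strong
type $(a,a)$ in the same range. For $a=r'$ this reads
\[
\sum_k\|2^{-ks}U_kh\|_{r'}^{r'}\lesssim\|h\|_{r'}^{r'}.
\]
Now \eqref{dec} and H\"older's inequality give
$\|\A_\psi h\|_{r'}\lesssim\|(\lambda_k)\|_{\ell^r}\|h\|_{r'}$. We conclude
by \eqref{lam} and duality.
\hfill$\Box$

\medskip
\noindent{\bf Proof of the sharpness assertions.}
We use sums of bumps with random signs, as was done for non-homogeneous
symbols in \cite{GHHN,Sla}. Write $\xi=(\xi',\xi_d)$. To a smooth $g$
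supported in $[-1,1]^{d-1}$ associate the symbol $\psi(\xi)=g(\xi'/\xi_d)$
for $\xi_d>0$, and $\psi(\xi)=0$ otherwise. Fix
$\chi\in C_c^\infty((0,\infty))$ with $\int\chi=1$. Fix a Schwartz function
$f$ with $\hat f(\xi)=\xi_d^{1-d}\chi(\xi_d)$ whenever $\xi_d>0$ and
$\xi'/\xi_d\in[-1,1]^{d-1}$. Then
\begin{equation}\label{radon}
\A_\psi f(x)=\int_{\R^{d-1}}g(\eta)\,(\F^{-1}\chi)(x'\cdot\eta+x_d)\,d\eta.
\end{equation}
Choose $\eps>0$ so that $\operatorname{Re}\F^{-1}\chi\ge1/2$ on
$[-2\eps,2\eps]$, and a nonnegative $\Theta\in C_c^\infty((0,1)^{d-1})$
with integral $1$. For $l\ge1$ and $z\in2^{-l}\Z^{d-1}\cap[-1,1)^{d-1}$
put $g_{l,z}(\eta)=2^{-ls}\Theta(2^l(\eta-z))$.

Let $J$ be a power of $2$ and $0<\nu\le1$. For $J<l\le2J$, let $Z_l$ be a
set of such points $z$ in which $z_1$ is unrestricted, while
$(z_2,\dots,z_{d-1})$ takes at least $\nu2^{l(d-2)}$ values. (If $d=2$, we
take all points and $\nu=1$.) Consider
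\[
g=\sum_{J<l\le2J}g_l,\qquad g_l=\sum_{z\in Z_l}\pm g_{l,z},
\]
with independent random signs. The sets
\[
P_l=\{x:\ \eps2^{l-1}<x_1\le\eps2^l,\ \ |x_2|+\dots+|x_d|\le\eps2^{l-2}\}
\]
are disjoint, and $|P_l|\gtrsim2^{ld}$. Given $x\in P_l$ and
$(z_2,\dots,z_{d-1})$, the equation $x'\cdot z+x_d=0$ has a real solution
$z_1$ in $[-\frac12,\frac12]$. Round it down to a multiple of $2^{-l}$. For
the resulting $z$ we have $|x'\cdot\eta+x_d|\le2\eps$ on the support of
$g_{l,z}$. So the contribution of $g_{l,z}$ to \eqref{radon} has modulus
at least $\frac122^{-l(s+d-1)}$. By Khintchine's inequality,
\[
\E\|\A_\psi f\|_r^r\gtrsim
\sum_l2^{ld}\bigl(\nu2^{l(d-2)}\bigr)^{r/2}2^{-lr(s+d-1)}=J\nu^{r/2}.
\]
Hence, for some choice of signs,
\begin{equation}\label{lower}
\|\A_\psi\|_{L^r\to L^r}\gtrsim J^{1/r}\nu^{1/2}.
\end{equation}

On the other hand, the symbol $\psi_l$ associated to $g_l$ satisfies
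$\|\zeta\psi_l\|_{C^n}\le C_n2^{l(n-s)}$ for every $n\in\N_0$. Using this
for $n=0$ and for a fixed $n>s$, we get
\[
2^{ks}\|\Delta_k(\zeta\psi_l)\|_\infty
\lesssim\min\{2^{(k-l)s},2^{(l-k)(n-s)}\}.
\]
Therefore $\|\psi\|_{B^s_{\infty,w}}\lesssim J^{1/w}$. Take all points $z$,
so that $\nu=1$, and let $J\to\infty$. Then \eqref{lower} excludes
$B^s_{\infty,w}$ with $w>r$ from \eqref{strong}. This also excludes $C^s$
if $s\notin\N$.

If $s\in\N$, then $d\ge3$, since $s<d/2$. Define $Z_l$ by the condition
$l-J-1\le Jz_2<l-J$. Now the $g_l$ have disjoint supports, so
$\|\psi\|_{C^s}\lesssim1$. We can take $\nu=1/J$, and the right-hand side
of \eqref{lower} becomes $J^{1/r-1/2}\to\infty$. Thus $C^s$ is excluded in
all cases.

Finally, suppose that \eqref{weak} holds with the $C^\sigma$ norm for some
$\sigma<s$. Interpolation with $L^2$ gives
$\|\A_\psi\|_{L^{r_1}\to L^{r_1}}\lesssim\|\psi\|_{C^\sigma}$ for
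$r<r_1<2$. For $r_1$ close to $r$ we have $\sigma<d(1/r_1-1/2)$, which
contradicts what was just proved.
\hfill$\Box$

\section{Proof of Theorem \ref{torder}}

It remains to compare $[\psi]_{p,q}$ with the norms in Theorem
\ref{tmult}. Part (c) of the next lemma follows Stein's method of random
translations \cite{St61}.

\begin{lemma}\label{lnorm}
Let $\psi\in C^\infty(S^{d-1})$.

{\rm(a)} If $r=2$, then $[\psi]_{p,q}=\|\psi\|_\infty$.

{\rm(b)} If $q=p'$, then $[\psi]_{p,q}=\|\A_\psi\|_{L^r\to L^r}$.

{\rm(c)} If $q>p'$ and $r<2$, then
$[\psi]_{p,q}\lesssim\|\A_\psi\|_{L^r\to L^{r,\infty}}\lesssim[\psi]_{p,q}$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{triv}, Plancherel's theorem and H\"older's
inequality on $Q_0$. With $\tilde f(x)=\overline{f(-x)}$ we have
$\langle\A_\psi f,g\rangle=\langle\A_\psi\tilde g,\tilde f\rangle$. So
$[\psi]_{p,q}$ is symmetric in $p$ and $q$, and in (b) and (c) we may
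assume $p=r$. Part (b) follows from \eqref{triv} and from \eqref{scale}
for large cubes, since $t=\infty$. In (c) we have $q'<p$, and the first
inequality follows from $L^{p,\infty}(Q_0)\hookrightarrow L^{q'}(Q_0)$.

For the second, let $f\in C_c^\infty(\R^d)$ and let $E$ be a bounded set of
positive measure. Take a cube $Q$ centred at the origin, containing $E$
and the support of $f$, with $|Q|=2n|E|$ for some $n\in\N$. Let
\[
F=\sum_{i=1}^n\epsilon_if(\cdot-y_i),
\]
where the signs $\epsilon_i$ and the points $y_i\in Q$ are independent and
uniformly distributed. Then $F$ is supported in $2Q$, and
$\E\|F\|_p\le n^{1/p}\|f\|_p$ because $p\le2$. By \eqref{scale},
\[
\E\int_{2Q}|\A_\psi F|\le[\psi]_{p,q}\,|2Q|^{1/p'}n^{1/p}\|f\|_p
\lesssim n\,[\psi]_{p,q}\,|E|^{1/p'}\|f\|_p.
\]
For fixed $x$, the average of $|\A_\psi F(x)|$ over the signs is at least
\[
\max_i|\A_\psi f(x-y_i)|\ge
\sum_i(\one_E|\A_\psi f|)(x-y_i)\prod_{l\ne i}\bigl(1-\one_E(x-y_l)\bigr).
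\]
The $i$-th product is independent of $y_i$, and its expectation is at least
$1-n|E|/|Q|=1/2$. Since $E+y_i\subseteq2Q$, we get
$\E\int_{2Q}|\A_\psi F|\ge\frac n2\int_E|\A_\psi f|$. Comparing the two
bounds proves (c).
\end{proof}

\noindent{\bf Proof of Theorem \ref{torder}.}
By Lemma \ref{lnorm}, Theorem \ref{tmult} and the embeddings recalled in
Section 2, the inequality $[\psi]_{p,q}\lesssim\|\psi\|_{C^\sigma}$ holds
for all smooth $\psi$ if and only if $\sigma$ is admissible. Likewise, for
$r<2$, the inequality $[\psi]_{p,q}\lesssim\|\psi\|_{B^s_{\infty,w}}$ holds
if and only if $q>p'$ or $w\le r$. Theorem \ref{tchar}(a) now gives (a) and
the positive statements in (c).

Let $X$ be $C^\infty(S^{d-1})$ with the norm $[\,\cdot\,]_{p,q}$. For each
$\Lambda$ in the Banach space $X'$, the distribution
$\one_{Q_0}\otimes\Lambda$ satisfies \eqref{char}. By Theorem
\ref{tchar}(b) it is an $H$-distribution of type $(p,q)$.

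If $\sigma$ is not admissible, then
$B_\sigma=\{\psi\in X:\|\psi\|_{C^\sigma}\le1\}$ is unbounded in $X$. By the
Banach--Steinhaus theorem, the functionals bounded on $B_\sigma$ form a
meagre subset of $X'$. Applying Baire's theorem to a countable cofinal set
of inadmissible values, we find one $\Lambda\in X'$ which is unbounded on
every such $B_\sigma$. Testing $\one_{Q_0}\otimes\Lambda$ on
$\ph\otimes\psi$, with a fixed $\ph$ equal to $1$ on $Q_0$, proves (b). The
same argument with the unit ball of $B^s_{\infty,w}$, $w>r$, completes (c).
\hfill$\Box$

\section{Some applications}

Restricting Theorem \ref{torder} to integer $\sigma$ gives the best number
that can stand in place of $\kappa$ in the theorem of \cite{AM}.

\begin{corollary}\label{cint}
The largest order, in the usual integer sense, of an $H$-distribution of
type $(p,q)$ is
\[
k(p,q)=\begin{cases}
0,& p\ge2\text{ and }q\ge2,\\[2pt]
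\bigl\lfloor d\,|\frac1p-\frac12|\bigr\rfloor+1,& q=p'\ne2,\\[2pt]
\bigl\lceil d\bigl(\frac1{\min\{p,q\}}-\frac12\bigr)\bigr\rceil,
& q>p'\text{ and }\min\{p,q\}<2.
\end{cases}
\]
In particular $k(p,q)\le\lceil d/2\rceil$, and all $H$-distributions of
type $(p,q)$ are Radon measures if and only if $p\ge2$ and $q\ge2$.
\end{corollary}

For example, in the plane the order never exceeds $1$. For $d=3$ and
$p=6/5$, the largest order is $2$ if $q=6$, and $1$ for every $q>6$.

\begin{remark}
By \eqref{scale} and approximation, for $\psi\in C^{k(p,q)}(S^{d-1})$ the
operator $\A_\psi$ maps compactly supported $L^p$ functions to
$L^{q'}_{loc}$. By \eqref{scale} and \eqref{order}, formula \eqref{def}
extends to all such $\psi$ and all $\ph_1,\ph_2\in C_c(\R^d)$. This class
of test functions contains the one used in \cite{AM}.
\end{remark}

Bounded sequences $(v_n)$, such as truncations of $(u_n)$, are the ones
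used in \cite{AM} to detect strong convergence. Our last result compares
them with general sequences in $L^q$.

\begin{corollary}
Let $1<p<2$ and $\Lambda\in\mathcal D'(S^{d-1})$. If
$\one_{Q_0}\otimes\Lambda$ is an $H$-distribution of type $(p,q)$ for some
$q>p'$, then it is also of type $(p,\infty)$. On the other hand, there is
an $H$-distribution of this form and of type $(p,p')$ which is not of type
$(p,q)$ for any $q>p'$.
\end{corollary}

\begin{proof}
By Theorem \ref{tchar}, $\one_{Q_0}\otimes\Lambda$ is of type $(p,q)$
exactly when $\Lambda$ is bounded with respect to $[\,\cdot\,]_{p,q}$. By
Lemma \ref{lnorm}(c), these norms are equivalent for all $p'<q\le\infty$.
For the second statement, take the distribution given by Theorem
\ref{torder}(b) for $(p,p')$. It is not of order at most $s$, whereas every
$H$-distribution of type $(p,q)$ with $q>p'$ is.
\end{proof}

\begin{thebibliography}{99}

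\bibitem{AEM} N.~Antoni\'c, M.~Erceg, M.~Mi\v sur,
\emph{Distributions of anisotropic order and applications to
H-distributions}, Anal. Appl. \textbf{19} (2021), 801--843.

\bibitem{AM} N.~Antoni\'c, D.~Mitrovi\'c,
\emph{H-distributions: an extension of H-measures to an $L^p$--$L^q$
setting}, Abstr. Appl. Anal. (2011), Art. ID 901084; arXiv:0907.1373.

\bibitem{AMPa} N.~Antoni\'c, D.~Mitrovi\'c, Lj.~Palle,
\emph{On relationship between H-distributions and microlocal compactness
forms}, Rend. Lincei Mat. Appl. \textbf{31} (2020), 297--318.

\bibitem{AMPe} N.~Antoni\'c, D.~Mitrovi\'c, T.~Peri\'c,
\emph{Orthogonality of H-distributions and applications},
arXiv:2510.27550.

\bibitem{BK} A.~Bulj, V.~Kova\v c,
\emph{Asymptotic behavior of $L^p$ estimates for a class of multipliers
with homogeneous unimodular symbols}, arXiv:2203.04035.

\bibitem{CT} A.~P.~Calder\'on, A.~Torchinsky,
\emph{Parabolic maximal functions associated with a distribution, II},
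Adv. Math. \textbf{24} (1977), 101--171.

\bibitem{Chr} M.~Christ,
\emph{Weak type $(1,1)$ bounds for rough operators},
Ann. of Math. \textbf{128} (1988), 19--42.

\bibitem{FS} C.~Fefferman, E.~M.~Stein,
\emph{$H^p$ spaces of several variables},
Acta Math. \textbf{129} (1972), 137--193.

\bibitem{Ger} P.~G\'erard, \emph{Microlocal defect measures},
Comm. Partial Differential Equations \textbf{16} (1991), 1761--1794.

\bibitem{Gra} L.~Grafakos, \emph{Classical Fourier Analysis}, 3rd ed.,
Springer, 2014.

\bibitem{GHHN} L.~Grafakos, D.~He, P.~Honz\'\i k, H.~V.~Nguyen,
\emph{The H\"ormander multiplier theorem, I: the linear case revisited},
arXiv:1607.02620.

\bibitem{KP} D.~Kinderlehrer, P.~Pedregal,
\emph{Characterizations of Young measures generated by gradients},
Arch. Ration. Mech. Anal. \textbf{115} (1991), 329--365.

\bibitem{LM} M.~Lazar, D.~Mitrovi\'c,
\emph{On an extension of a bilinear functional on $L^p(\R^d)\times E$ to a
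Bochner space with an application to velocity averaging},
C. R. Math. Acad. Sci. Paris \textbf{351} (2013), 261--264.

\bibitem{Mis} M.~Mi\v sur,
\emph{On phase-space orthogonality for higher-order distributions:
obstructions and algebraic resolutions}, arXiv:2607.04284.

\bibitem{MM} M.~Mi\v sur, D.~Mitrovi\'c,
\emph{On a generalization of compensated compactness in the $L^p$--$L^q$
setting}, J. Funct. Anal. \textbf{268} (2015), 1904--1927.

\bibitem{Mon} H.~L.~Montgomery,
\emph{Topics in Multiplicative Number Theory},
Lecture Notes in Math. 227, Springer, 1971.

\bibitem{Rin} F.~Rindler,
\emph{Directional oscillations, concentrations, and compensated
compactness via microlocal compactness forms},
Arch. Ration. Mech. Anal. \textbf{215} (2015), 1--63.

\bibitem{See} A.~Seeger,
\emph{A limit case of the H\"ormander multiplier theorem},
Monatsh. Math. \textbf{105} (1988), 151--160.

\bibitem{Sla} L.~Slav\'\i kov\'a,
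\emph{On the failure of the H\"ormander multiplier theorem in a limiting
case}, arXiv:1805.09907.

\bibitem{St61} E.~M.~Stein, \emph{On limits of sequences of operators},
Ann. of Math. \textbf{74} (1961), 140--170.

\bibitem{Ste} E.~M.~Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, 1970.

\bibitem{Sto} D.~Stolyarov,
\emph{On Fourier multipliers with rapidly oscillating symbols},
arXiv:2203.04881.

\bibitem{Tar} L.~Tartar,
\emph{H-measures, a new approach for studying homogenisation, oscillations
and concentration effects in partial differential equations},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 193--230.

\bibitem{Tri} H.~Triebel, \emph{Theory of Function Spaces},
Birkh\"auser, 1983.

\end{thebibliography}
\end{document}
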